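\documentstyle[prl,aps]{revtex}
\begin{document}

\title{\bf Supercurrent Relaxation in a Quasi-1D Weakly Interacting Bose Gas beyond the Born Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We calculate the low-temperature relaxation rate of supercurrent in a weakly interacting 1D Bose gas to all orders in the strength $V_0$ of a weak impurity. The known $V_0^2$ law turns out to hold only for $V_0 \ll c\,\alpha^{-7/3}$, where $c$ is the sound velocity and $\alpha \gg 1$ is the Luttinger parameter. At larger $V_0$ the rate acquires a universal factor, which we find. For a repulsive impurity with $\alpha^{-7/3} \ll V_0/c \ll 1$ this factor is $\exp [C\alpha (V_0/c)^{3/7}]$, with $4.8<C<4.9$. The calculation is semiclassical. We check it against exact relations and against a solution for a short ring that is exact at weak coupling.
\end{abstract}

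\bigskip

Persistent flow of ultra-cold atoms is now routinely observed in ring traps \cite{Ryu}. In a ring narrow enough to be one-dimensional, the flow decays by phase slips, each of which passes the momentum $P=2\pi n$ to an imperfection of the trap ($n$ is the 1D density, and $\hbar=m=1$). Kagan, Prokof'ev, and Svistunov showed that weak interaction makes this process extremely slow \cite{KPS}. For an impurity $V_0\delta(x)$ they obtained
\begin{equation}
\tau_B^{-1} \sim {|gV_0n|^2 \over T\sqrt{\alpha}}
\left( {2\pi T \over \gamma \epsilon_0} \right)^{2\alpha} \;, \qquad T\ll \epsilon_0 \;.
\label{Born}
\end{equation}
Here $\epsilon_0=nU=c^2$, $U$ is the 1D coupling constant, $\alpha=\pi n/c$ (the inverse of the index $K$ of Ref.~\cite{KPS}), and $g$ and $\gamma$ are constants. The subscript indicates that the phase-slip amplitude is taken in the Born approximation, i.e., to first order in $V_0$.

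The same approximation underlies the later theory of the drag force \cite{drag}, and its prefactor is now available from exact form factors \cite{Shashi}. Instanton methods have been applied to uniform and weakly disordered rings \cite{Khlebnikov}, and to weak links and near-critical flow \cite{link}. To our knowledge, the higher orders in a weak potential have not been summed. One might expect them to be negligible as long as $V_0n \ll \epsilon_0$. We show below that they take over already at $V_0n \sim \alpha^{-4/3}\epsilon_0$, and that their sum is {\it non-analytic} in $V_0$ in the limit $\alpha\to\infty$. The resulting rate, Eqs.~(\ref{main}) and (\ref{law}), contains Eq.~(\ref{Born}) as a limiting case and extends it to $V_0 \ll c$.

We first reduce the problem to a single matrix element. The gas is described by the Lieb-Liniger Hamiltonian \cite{LL} and an external potential,
\begin{equation}
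H_0=\int dx \left[ {1\over 2}\,\psi_x^{\dag}\psi_x+{U\over 2}\,\psi^{\dag 2}\psi^2 \right] \;, \qquad
V=\int {dp \over 2\pi}\, V_p\, \rho_p \;,
\end{equation}
where $\rho_p=\int dx\, e^{ipx}\psi^{\dag}\psi$. The circumference $L$ is much larger than the healing length $\xi=1/c$. Note that $P=2\alpha/\xi$ and $U=\pi c/\alpha$. Let $|0\rangle$ and $|1\rangle$ be the lowest states of $H_0$ with circulation 0 and 1. They are degenerate in the frame rotating with velocity $\pi/L$. The tunneling amplitude between them is
\begin{equation}
{\cal T}=\sum_{k\ge 1}{(-1)^{k-1}\over k!}\int d\tau_2 \cdots d\tau_k\,
\langle 1|{\rm T}_\tau V(0)V(\tau_2)\cdots V(\tau_k)|0\rangle
\equiv V_{\rm eff}\,\langle 1|\rho(0)|0\rangle \;,
\label{T}
\end{equation}
where $\tau$ is imaginary time, and the terms that only shift the levels or normalize the states are subtracted as usual. The form of the transition Hamiltonian of Ref.~\cite{KPS} is dictated by long-wavelength physics. Only its coefficient depends on short distances, and this coefficient is fixed by the ground-state amplitude \cite{Shashi}. To leading order in $T/\epsilon_0$, the relaxation rate is therefore given by Eq.~(\ref{Born}) with $V_0$ replaced by $V_{\rm eff}$.

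At $\alpha\gg 1$ the matrix elements in Eq.~(\ref{T}) can be found by steepest descent. At the saddle point, $\psi$ and $\bar\psi$ are independent complex functions obeying the Gross-Pitaevskii (GP) equations
\begin{equation}
\dot\psi=\psi''/2-U\bar\psi\psi^2+\epsilon_0\psi \;, \qquad
-\dot{\bar\psi}=\bar\psi''/2-U\bar\psi^2\psi+\epsilon_0\bar\psi \;.
\label{GP}
\end{equation}
Their solutions vary on the scale $\xi$, whereas we need Fourier components with $p \gg 1/\xi$. Such components are determined by the singularity of $\rho=\bar\psi\psi$ closest to the real axis, as in Landau's method for semiclassical matrix elements \cite{Landau}. Let this singularity be at $x=X(\tau)$, ${\rm Im}\,X>0$, and put $\zeta=x-X$. Up to the symmetry $\psi\to a\psi$, $\bar\psi\to\bar\psi/a$, the balance between the second derivative and the nonlinear term in Eq.~(\ref{GP}) gives $\psi\simeq\bar\psi\simeq\psi_0=1/(\sqrt{U}\zeta)$. Hence
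\begin{equation}
\rho\simeq {1\over U\zeta^2} \;, \qquad
\rho_p(\tau)\simeq -{2\pi p\over U}\, e^{ipX(\tau)} \qquad (p\gg 1/\xi) \;.
\label{pole}
\end{equation}
The only degree of freedom that the impurity probes is thus the position of the pole. The idea that the fluctuations of such a pole exponentiate comes from the theory of multiparticle production \cite{Son}.

The Bethe ansatz confirms Eq.~(\ref{pole}) independently. Let $\Delta_j$ be the difference between the sums of the $j$-th powers of the rapidities in two eigenstates with $\Delta_1\neq 0$. Their matrix elements obey the exact relation \cite{PC}
\begin{equation}
{\langle\psi^{\dag 2}\psi^2\rangle \over \langle\rho\rangle}=
-{\Delta_1^4-4\Delta_1\Delta_3+3\Delta_2^2 \over 6U\Delta_1^2} \;.
\label{exact}
\end{equation}
In our case the ground-state rapidities are shifted by $\pm\pi/L$, so that $\Delta_1=P$, $\Delta_2=0$, and $\Delta_3\simeq 3c^2P$. The ratio is then $-(P^2/6U)(1-3/\alpha^2)$. On the other hand, a singularity $\rho\simeq\rho_*\zeta^{-\beta}$ gives a ratio proportional to $\rho_*P^{\beta}$, equal to $-\rho_*P^2/6$ at $\beta=2$. Thus Eq.~(\ref{exact}) requires $\beta=2$ and $\rho_*=1/U$.

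Next we need the correlator $G=\langle\delta X\delta X\rangle$, which equals the response of the pole to a force $f(\tau)$. Only frequencies $\omega\gg\epsilon_0$ will matter. We may then drop the chemical potential and linearize Eq.~(\ref{GP}) about $\psi_0$. With a probe potential $\delta V$ and $u_\pm=\delta\psi\pm\delta\bar\psi$,
\begin{equation}
2\dot u_+=-{\cal L}_2u_- \;, \qquad
2\dot u_-=-{\cal L}_6u_+-4\psi_0\,\delta V \;, \qquad
{\cal L}_a=-\partial_\zeta^2+a/\zeta^2 \;.
\end{equation}
Eliminating $u_-$, we get $\ddot u_+={\cal L}_2{\cal L}_6u_+/4+{\cal L}_2(\psi_0\delta V)$. We now write the density perturbation as
\begin{equation}
\delta\rho=\psi_0u_+=U^{-1}\partial_\zeta^2(\phi/\zeta) \;.
\label{phi}
\end{equation}
Comparison with Eq.~(\ref{pole}) shows that $\delta X=\phi(\zeta=0)$. The substitution is useful because of the identity
\[
{\cal L}_2{\cal L}_6\,\zeta\,\partial_\zeta^2\,\zeta^{-1}=\zeta\,\partial_\zeta^2\,\zeta^{-1}\,\partial_\zeta^4 \;.
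\]
(Acting on $\zeta^s$, both sides give $s(s-1)(s-2)(s-3)(s-5)(s-6)\zeta^{s-6}$.) Using also $\psi_0{\cal L}_2(\psi_0\delta V)=-(\psi_0^2\delta V')'$, we find
\begin{equation}
\partial_\zeta\left[ \zeta^{-1}\left(\ddot\phi-\phi''''/4\right)\right]=-\delta V'/\zeta^2 \;.
\label{beam}
\end{equation}
The integration constants add to $\phi$ only the terms $\zeta$ and $\zeta^2$, which do not change $\delta\rho$.

The right-hand side of Eq.~(\ref{beam}) is $U$ times the force density. For $\delta V\propto e^{ipx}$, its Fourier transform is flat at wave numbers much smaller than $p$. It can therefore be replaced by $Uf\delta(\zeta)$, where $f$ is the total force, and we arrive at $\ddot\phi-\phi''''/4=Uf|\zeta|/2$. At frequency $\omega$ the solution is
\begin{equation}
\phi=-{Uf\over 2\omega^2}\left[ |\zeta|+{e^{-q|\zeta|}\over 2q}\left(\cos q\zeta-\sin q|\zeta|\right)\right] \;, \qquad q=\sqrt{|\omega|} \;.
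\end{equation}
The corresponding $\delta\rho$ decays exponentially at $|\zeta|\gg 1/q$. Since $1/q\ll\xi$, the response does not depend on the shape of the instanton away from the pole. Setting $\zeta=0$ we obtain
\begin{equation}
G(\omega)=-{U\over 4|\omega|^{5/2}} \;, \qquad
G(\tau)-G(0)=D|\tau|^{3/2}+O(\tau^2) \;, \qquad
D={U\over 3\sqrt{2\pi}} \;.
\label{G}
\end{equation}

Consider now $k$ scatterings that are close in time, with momenta $p_j>0$ adding up to $P$. We compare them with a single scattering at the time $\sum_jp_j\tau_j/P$. The slow part of $X(\tau)$, which is linear in $\tau$ over the duration of the group, cancels in the ratio. The fast part is Gaussian and gives $\exp[-{1\over 2}\sum_{ij}p_ip_jG(\tau_i-\tau_j)+{1\over 2}P^2G(0)]$. Thus
\begin{equation}
{\langle 1|{\rm T}_\tau\rho_{p_1}(\tau_1)\cdots\rho_{p_k}(\tau_k)|0\rangle \over \langle 1|\rho_P|0\rangle}
=\left(-{2\pi\over U}\right)^{k-1}{p_1\cdots p_k\over P}\,
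\exp\Big(-D\sum_{i<j}p_ip_j|\tau_i-\tau_j|^{3/2}\Big) \;.
\label{OPE}
\end{equation}

The sign and normalization of $G$ can be checked against an exact sum rule. As a sum over the modes $\phi=e^{i\kappa\zeta}$, Eq.~(\ref{G}) is the finite part of $U\int(d\kappa/2\pi)\,\kappa^{-4}e^{-\kappa^2|\tau|/2}$. By Eq.~(\ref{phi}), a mode contributes to $\rho_p$ only if $p+\kappa>0$. For $k=2$ and the very short times $\tau\sim 1/P^2$, the integral must therefore be restricted to $-p_1<\kappa<p_2$. The derivative of the exponent in Eq.~(\ref{OPE}) then jumps by $-UP/2\pi$ at $\tau_1=\tau_2$, and the derivative of the whole ratio jumps by $p_1p_2$. This is precisely what the identity $[[H_0,\rho_{p_1}],\rho_{p_2}]=p_1p_2\,\rho_P$ demands.

Substituting Eq.~(\ref{OPE}) into Eq.~(\ref{T}) and ordering the times, we obtain for a short-range potential of any shape
\begin{equation}
V_{\rm eff}=\sum_{k\ge 1}{U^{1-k}\over P}\int_0^\infty\prod_{j=1}^k\left(V_{p_j}\,p_j\,dp_j\right)
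\delta\Big(P-\sum_jp_j\Big)\int\limits_{0=\tau_1<\cdots<\tau_k}\!\!\! d\tau_2\cdots d\tau_k\;
e^{-D\sum_{i<j}p_ip_j(\tau_j-\tau_i)^{3/2}} \;.
\label{Veff}
\end{equation}
For a point impurity $V_p=V_0$. We put $p_j=Ps_j$ and $\tau_j=\tau_*t_j$, with $\tau_*=(DP^2)^{-2/3}\sim\alpha^{-2/3}/\epsilon_0$. Each additional scattering then brings a factor $z=V_0P^2\tau_*/U$, and the relaxation rate becomes
\begin{equation}
\tau_I^{-1}=\tau_B^{-1}F^2(z) \;, \qquad
z=\left({72\over\pi}\right)^{1/3}\alpha^{4/3}\,{V_0n\over\epsilon_0}
=\left({72\over\pi^4}\right)^{1/3}\alpha^{7/3}\,{V_0\over c} \;,
\label{main}
\end{equation}
\begin{equation}
F(z)=\sum_{k\ge 1}z^{k-1}\int_0^1\prod_{j=1}^ks_j\,ds_j\;\delta\Big(1-\sum_js_j\Big)
\int\limits_{0=t_1<\cdots<t_k}\!\!\! dt_2\cdots dt_k\;
e^{-\sum_{i<j}s_is_j(t_j-t_i)^{3/2}} \;.
\label{F}
\end{equation}
The function $F$ contains no parameters. Its Taylor coefficients are positive, and we shall see that the series converges for all $z$. The term $k=2$ equals $z\,\Gamma(5/3)\int_0^1[s(1-s)]^{1/3}ds$, so that
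\begin{equation}
F=1+{3\over 5}\,\Gamma^2(4/3)\,z+\ldots\approx 1+0.478\,z+\ldots \;.
\end{equation}
The Born approximation thus requires $|z|\ll 1$.

For a repulsive impurity with $z\gg 1$, the sum is dominated by large $k$. Let $t(\sigma)$ be the time by which a fraction $\sigma$ of the momentum has been transferred. If $r$ scatterings transfer a fraction $\Delta\sigma$ during a time $\Delta t$, their integrals give $(z\Delta\sigma^2\Delta t)^r/[(2r)!\,r!]$ to exponential accuracy. The sum over $r$ is $\exp[3(z\Delta\sigma^2\Delta t/4)^{1/3}]$. Hence
\begin{equation}
\ln F\simeq\max_{t(\sigma)}\left[3\left({z\over 4}\right)^{1/3}A-{B\over 2}\right] , \quad
A=\int_0^1\left({dt\over d\sigma}\right)^{1/3}d\sigma \;, \quad
B=\int_0^1\!\!\int_0^1|t(\sigma)-t(\sigma')|^{3/2}d\sigma\,d\sigma' \;.
\label{var}
\end{equation}
Under the dilation $t\to\ell t$, the functionals $A$ and $B$ scale as $\ell^{1/3}$ and $\ell^{3/2}$. The maximum is reached at $\ell\propto z^{2/7}$ and equals
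\begin{equation}
\ln F\simeq b\,z^{3/7} \;, \qquad
b={7\over 6}\left({32R^2\over 9}\right)^{1/7} \;, \qquad
R=\sup{A^{9/2}\over B} \;.
\label{b}
\end{equation}

The number $R$ is the optimal constant in a reverse Hardy-Littlewood-Sobolev inequality \cite{HLS}, and it can be bracketed by elementary means. For a lower bound we take $d\sigma/dt=C_0(1+t^2)^{-9/4}$, with $C_0=\Gamma(9/4)/[\sqrt{\pi}\,\Gamma(7/4)]$. Then $A=2C_0^{2/3}$. Writing $d\sigma/dt$ as a superposition of Gaussians reduces $B$ to Euler integrals and gives $B=7C_0/5$. Therefore $R\ge(5/7)\,2^{9/2}C_0^2>7.81$. For an upper bound we introduce
\[
h(\sigma_1,\sigma_2)=[\sigma_1(1-\sigma_2)]^{-1/6} \;, \qquad
\Phi(\sigma)=\int_0^\sigma\! d\sigma_1\int_\sigma^1\! d\sigma_2\,h={36\over 25}\,[\sigma(1-\sigma)]^{5/6} \;.
\]
The integral of $h^3$ over $\sigma_1<\sigma_2$ equals $\pi$. Two applications of H\"older's inequality give
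\[
\int\Phi\,dt=\int\!\!\!\int_{\sigma_1<\sigma_2}\!\! h\,[t(\sigma_2)-t(\sigma_1)]\,d\sigma_1d\sigma_2\le\pi^{1/3}\left({B\over 2}\right)^{2/3} , \qquad
A^3\le\int\Phi\,dt\,\left(\int_0^1{d\sigma\over\sqrt{\Phi}}\right)^2 .
\]
It follows that $R\le(\sqrt{\pi}/2)\,[5\Gamma^2(7/12)/6\Gamma(7/6)]^3<8.21$, and so $2.515<b<2.555$. With $C=2b\,(72/\pi^4)^{1/7}$, the final result reads
\begin{equation}
\ln{\tau_B\over\tau_I}\simeq C\,\alpha\left({V_0\over c}\right)^{3/7} \;, \qquad
4.8<C<4.9 \;, \qquad
\alpha^{-7/3}\ll{V_0\over c}\ll 1 \;.
\label{law}
\end{equation}
The correction is proportional to $\alpha$, like the main exponent. It amounts to multiplying $\gamma$ in Eq.~(\ref{Born}) by $\exp[-(C/2)(V_0/c)^{3/7}]$.

The origin of the non-analyticity is simple. In the first-order instanton the pole touches the impurity and recedes as ${\rm Im}\,X=DP|\tau|^{3/2}$. The density at the impurity, $-1/[U({\rm Im}\,X)^2]$, is then negative, and its time integral diverges. The correction to the action linear in $V_0$ does not exist. Instead, the momentum is shared among $k\sim z^{3/7}$ scatterings, and the pole stops at a distance $y_0\sim\xi(V_0/c)^{3/7}$.

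Each of these scatterings transfers only $p\sim 1/y_0\ll P$, which changes the role of the impurity size $w$. For $V_p=V_0e^{-p^2w^2/2}$ the Born rate contains the factor $e^{-P^2w^2}$ and is negligible once $nw\gg 1$. In Eq.~(\ref{Veff}), by contrast, the same form factors reduce $\ln F$ only by a relative amount $\sim(w/y_0)^2$. Thus Eq.~(\ref{law}), with the point-impurity value of $\tau_B$, holds for all $w\ll y_0$, although $ny_0\sim z^{3/7}\gg 1$.

We now turn to a short ring, where the summation can be done without a saddle-point approximation. Take $L=2\pi$ and $N$ atoms. In the rotating frame the mode $a_j$ has energy $j(j-1)/2$, so that $a_0$ and $a_1$ are degenerate. Put $\tilde U=U/2\pi$ and $\tilde V=V_0/2\pi$, and let $\tilde U\to 0$ at fixed $N$ and $y=\tilde V/\tilde U^2$. Within the two degenerate modes, a state with $\nu$ atoms in $a_1$ has the energy $\tilde U\nu(N-\nu)+{\rm const}$.

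A single scattering can move $p$ atoms from $a_0$ to $a_1$ with the help of at least $p-1$ collisions. At this order only tree diagrams contribute, and none of their internal lines is resonant. Trees are generated by the solution of the classical equations for the remaining modes \cite{Brown}, which here is
\[
\sqrt{2\pi}\,\psi={a_0\over 1+\tilde U\theta} \;, \qquad
\sqrt{2\pi}\,\bar\psi={\bar a_1e^{-ix}\over 1+\tilde U\theta} \;, \qquad
\theta=\bar a_1a_0e^{-ix} \;.
\]
Indeed, the equation for the coefficient $c_j$ of $\theta^j$ states that $j(j+1)c_j/2$ equals the coefficient of $\theta^j$ in $-\tilde U\theta/(1+\tilde U\theta)^3$. It is satisfied by $c_j=(-\tilde U)^j$. The density $2\pi\rho=\theta/(1+\tilde U\theta)^2$ has the double pole of Eq.~(\ref{pole}), and the impurity acts as $\tilde V\sum_pp\,(-\tilde U)^{p-1}(a_1^{\dag}a_0)^p+{\rm h.c.}$

All the paths along which $\nu$ increases from 0 to $N$ contribute at the order $\tilde U^{N+1}$. Backward steps, and processes of second order in $V_0$ through the other modes, cost extra powers of $\tilde U$. Since $\langle N|(a_1^{\dag}a_0)^N|0\rangle=N!$, we have ${\cal T}=\tilde V(-\tilde U)^{N-1}N!\,\chi_N$, where
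\[
\chi_\nu=\nu+y\sum_{0<\nu'<\nu}{\nu-\nu'\over\nu'(N-\nu')}\,\chi_{\nu'} \;.
\]
Equivalently, $\nu(N-\nu)(\chi_{\nu+1}-2\chi_\nu+\chi_{\nu-1})=y\chi_\nu$, with $\chi_0=0$ and $\chi_1=1$. On polynomials in $\nu$ that vanish at 0 and $N$, the operator on the left is triangular, with eigenvalues $-l(l+1)$, $l=1,\ldots,N-1$. These are the zeros of $\chi_N$, which is a polynomial of degree $N-1$ in $y$ equal to $N$ at $y=0$. Restoring $L$, we obtain
\begin{equation}
{V_{\rm eff}\over V_0}=\prod_{l=1}^{N-1}\left[1+{y\over l(l+1)}\right] \;, \qquad y={4\pi^2V_0\over U^2L} \;.
\label{short}
\end{equation}
At $y\gg N^2$ this gives the known two-mode amplitude $|{\cal T}|=N\tilde V^N/[(N-1)!\,\tilde U^{N-1}]$ \cite{Hallwood}. The Born approximation again fails at $V_0\ll U$.

The sum over paths is exactly Eq.~(\ref{Veff}) with discrete momenta and with $D|\tau|^{3/2}$ replaced by the zero-mode contribution $\tilde U|\tau|$. It thus confirms the pole representation in all orders. It also settles the convergence of Eq.~(\ref{F}). Since $t^{3/2}\ge t-1$, the series for $F(z)$ is bounded term by term by $e^{1/2}$ times the same series with a linear kernel. The latter is the product (\ref{short}) with $y=z$ and $N\to\infty$, which converges for all $z$.

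To see the scales involved, take the sodium example of Ref.~\cite{KPS}, in which $\alpha\sim 10^2$. The Born approximation then fails at $V_0n\sim 10^{-3}\epsilon_0$. That sample is too dense for the core of the phase slip to be one-dimensional, which requires the transverse size $l_\perp$ to be smaller than $y_0$. Keeping $l_\perp\approx 0.3\,\mu$m and lowering the density to $n=3\times 10^4$~cm$^{-1}$, we have $\xi\approx 2.4\,\mu$m and $\alpha\approx 23$. A single pinned atom with $V_0=U$ gives $z\approx 190$ and $y_0\sim 1\,\mu$m, and the right-hand side of Eq.~(\ref{law}) is close to 50. This number is only indicative, because the expansion parameter found below is not small here. Still, even a one-atom impurity is far outside the Born regime.

It remains to verify the approximations made for the long ring. The group of scatterings lasts for a time $\tau_0\sim\tau_*\max(1,z^{2/7})$, and the calculation is controlled by
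\begin{equation}
\eta=(\epsilon_0\tau_0)^{1/2}\sim\max\left[\alpha^{-1/3},\,(V_0/c)^{1/7}\right]\ll 1 \;.
\end{equation}
The largest neglected effect is the smooth acceleration of the pole, $\ddot X\sim c^3$. It adds $Pc^3\tau_0^2$ to an exponent of order $DP^2\tau_0^{3/2}$, which is a relative correction $\sim\eta$. The nonlinearity of the response is governed by the ratio of the displacement $DP\tau_0^{3/2}$ to the size $\tau_0^{1/2}$ of the perturbed region, and this ratio is $\sim\eta^2$. The ratio of $\tau_0^{-1/2}$ to a typical $p_j\sim c/\eta^3$ is also $\sim\eta^2$. Further loops carry the factor $U\tau_0^{1/2}\sim\eta/\alpha$. Finally, scatterings with $p\xi$ of order unity or with negative $p$ do not resolve the pole. They perturb the instanton in the ordinary way and add $O(V_0n/\epsilon_0)$ to $\ln F$, a relative correction $\sim\eta^4$. For $V_0>0$, Eq.~(\ref{main}) therefore gives $\ln(\tau_B/\tau_I)$ with relative error $O(\eta)$.

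We stress that the long-ring result is a steepest-descent calculation and not a mathematical proof. It assumes that the saddle point with one isolated pole dominates. The exact relation (\ref{exact}), the sum rule, and the short-ring solution all agree with this assumption, but we have not excluded other saddle points in general. We have also not determined the large-$|z|$ behavior for an attractive impurity, nor treated $V_0\sim c$ or $T\sim\epsilon_0$.

Thus, the power law $T^{2\alpha-1}$ that protects the supercurrent survives to all orders in a weak impurity potential, while its coefficient is not quadratic in the potential except for $V_0\ll c\,\alpha^{-7/3}$. Above this threshold the momentum of the flow is transferred in many small portions, and the lifetime is shorter than the Born value by a factor exponential in $\alpha$. Since the effect is a renormalization of the phase-slip vertex, the same function $F$ multiplies the splitting of the current states in a long rotating ring, and $F^2$ multiplies the zero-temperature drag force on a slow impurity.

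\end{document}
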